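# Modulating a stochastic gravitational wave background against correlated noise with a quadrupolar signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turning one of two gravitational wave detectors reverses the cross-correlation produced by a stochastic background. This separates the background from correlated noise that is unaffected by the turn. The method, due to Finn and Lazzarini, fails for noise that drifts and for noise with a quadrupolar signature, such as terrestrial gravity gradients. We give a modulation that addresses both failures. The two detectors are reoriented at random so that their weighted cross-correlation measures the determinant of the horizontal block of the tidal tensor. Horizontally homogeneous gravity-gradient noise then cancels exactly, whatever its spectrum, directional distribution or time dependence, and without witness sensors. For nearby detectors and weak correlation, the method retains 5/7 of the signal-to-noise ratio of the original modulation. We prove that no unbiased estimator and no orientation schedule does better, and we find the optimum for every horizontal baseline. A second schedule also cancels noise of every non-quadrupolar orientation dependence. We give the exact bias when homogeneity fails, and show that rotation about the vertical alone cannot succeed.

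## I. Introduction

A stochastic gravitational wave background is sought in the cross-correlation of two detectors [1–4]. Longer integration reduces the effect of independent noise, but it leaves the bias from shared noise unchanged. That bias eventually sets the sensitivity [5].

Finn and Lazzarini [6] attacked the bias with Dicke's idea of switching the signal. Rotating the ALLEGRO bar through a right angle reverses its gravitational wave correlation with the LIGO Livingston Observatory (LLO). The difference of the two measurements is free of any stationary correlated noise that does not depend on the bar's orientation. Whelan [7] derived the general azimuthal dependence of the signal, and the measurement was later carried out [8].

Reference [6] identifies two things that can defeat the method: a terrestrial background with a quadrupolar signature, and one that changes between orientations. Newtonian, or gravity-gradient, noise has both properties. It couples through the same tensor as a gravitational wave, and it follows the seismic and atmospheric weather. Its correlation between instruments is now an important concern for low-frequency searches [9–11].

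Later methods rely on additional information. Wiener subtraction uses witness sensors [12]. Joint fits and consistency tests use the frequency dependence of signal and noise [13,14]. Special orientations suppress a particular model of magnetic noise [15]. The closest work is that of Harms and Paik [16], who combine the channels of a full-tensor detector to reduce Newtonian noise. Their combination depends on the direction of the gravitational wave and still needs seismometers and microphones.

Here we remove the bias from a single frequency bin of a single detector pair, with neither witnesses nor a spectral model. As in the Sagnac method of Hogan and Bender [17], the cancellation takes place among spectra, not among time series.

The underlying mathematical fact is classical: the determinant of a Hessian is a divergence [18], so its mean vanishes in a homogeneous field. Betchov's identity in turbulence [19] is of this type, and related identities among gravity-gradient spectra are known in geodesy [20]. We also borrow randomization [21] and Elfving's duality argument [22] from experimental design. To our knowledge, the application to a stochastic background, the schedules and the sensitivity limits are new.

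Section II describes the signal and noise and derives the identities that separate them. Section III constructs the modulation and states its performance and limits. Section IV evaluates examples in closed form, and Section V discusses the assumptions. The Appendix proves the limits.

## II. The cross-correlated detector output

### A. The cross-correlation statistic

Two detectors, $I=A,B$, turn about fixed pivots $\mathbf x_I$. The pivots are a distance $L$ apart in a horizontal plane, and $\hat{\mathbf z}$ is vertical. The orientations are $R_I\in SO(3)$. As in [6], each detector is small compared with the gravitational wavelength.

We work in one frequency bin, of centre $f$ and width $\Delta f$. Fourier amplitudes are normalized so that their mean squares are one-sided spectra. The outputs are

$$
s_I=(R_Id_IR_I^T):h(\mathbf x_I)+n_I(R_I)+\nu_I . \tag{1}
$$

Here $d_I$ is the response tensor in the body frame, $n_I$ is environmental noise, and $\nu_I$ is self-noise uncorrelated with the other detector. The spectrum of $\nu_I$ is unknown and may depend on orientation.

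Scale each output so that the extreme eigenvalues of $d_I$ differ by one. In suitable body axes $(X,Y,Z)$,

$$
d_I=(1-t_I)\,X\otimes X-t_I\,Y\otimes Y-\tfrac13(1-2t_I)\,\mathbb 1,\qquad 0\le t_I\le1 . \tag{2}
$$

A bar has $t=0$ and a right-angle interferometer has $t=1/2$. This normalization agrees with [6].

For an isotropic, unpolarized background the cross-spectrum is

$$
C=\langle s_As_B^*\rangle=\gamma(R_A,R_B)\,S_h+N(R_A,R_B),\qquad
S_h=\frac{3H_0^2\,\Omega_{\rm GW}}{10\pi^2f^3}, \tag{3}
$$

where $N=\langle n_An_B^*\rangle$.

Divide the usable observing time $T$ into $K$ segments, each with fixed orientations and $m=T\Delta f/K$ Fourier modes. Let $Y_j$ be the average of $\mathrm{Re}\,s_As_B^*$ over the modes of segment $j$. A *schedule* assigns to each segment a pair of orientations and a weight $W_j$. The estimator is

$$
\hat S=\frac1{K\eta}\sum_{j=1}^KW_jY_j,\qquad \eta=\mathbb E[W\gamma],\qquad \mathbb E[W^2]=1, \tag{4}
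$$

where $\mathbb E$ averages over the schedule. The efficiency $\eta$ takes the place of $\gamma$ in the usual signal-to-noise ratio.

The function $N$ may be different in every segment. We assume that these functions $N_j$ do not depend on which orientations are drawn. Data taken while a detector settles after a move are discarded.

### B. The overlap reduction function

Let $V$ be the five-dimensional space of symmetric trace-free tensors, with inner product $E:E'$. Writing $xy$ for $\hat{\mathbf x}\otimes\hat{\mathbf y}$, we use the orthonormal basis

$$
e_0=\frac{xx+yy-2zz}{\sqrt6},\quad
e_+=\frac{xx-yy}{\sqrt2},\quad
e_\times=\frac{xy+yx}{\sqrt2},\quad
e_1=\frac{xz+zx}{\sqrt2},\quad
e_2=\frac{yz+zy}{\sqrt2}. \tag{5}
$$

The first three are even under $z\to-z$, and the last two are odd. Matrices on $V$ are written in this order. We abbreviate $RcR^T$ to $c^R$.

The overlap reduction function is [3,7]

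$$
\gamma=2\,d_A^{R_A}\cdot\mathsf\Gamma\cdot d_B^{R_B},\qquad
\mathsf\Gamma=\frac52\int\frac{d^2\hat{\mathbf n}}{4\pi}\,\mathsf\Pi(\hat{\mathbf n})\,e^{i\alpha\,\hat{\mathbf n}\cdot\hat{\mathbf l}},\qquad
\alpha=\frac{2\pi fL}{c}. \tag{6}
$$

Here $\mathsf\Pi(\hat{\mathbf n})$ projects onto tensors transverse to $\hat{\mathbf n}$, and $\hat{\mathbf l}$ is the direction of the baseline. The matrix $\mathsf\Gamma$ is real and symmetric, and it equals the identity at $\alpha=0$. Since the baseline is horizontal, it does not mix even and odd tensors.

### C. The correlated noise

We take $N$ to be continuous and expand it in Wigner functions of each orientation. Degree 0 is independent of orientation. Degree 1 is linear in $R$ and describes, for example, coupling to a uniform magnetic field. Degree 2 is a sum of terms $c^R:E$ with $c,E\in V$. The signal has degree $(2,2)$, so this part of $N$ is the quadrupolar signature discussed in [6].

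A *tidal term* is a contribution

$$
\Big\langle\,\big[c^{R_A}:\nabla\nabla\phi(\mathbf x_A)\big]\,\big[c'^{R_B}:\nabla\nabla\psi(\mathbf x_B)\big]^*\Big\rangle . \tag{7}
$$

The body-fixed couplings $c,c'\in V$ need not be known. The random potentials $\phi,\psi$ are harmonic near the pivots and have locally bounded second moments, so derivatives commute with averages.

Newtonian noise is the case $c=d_A$, $c'=d_B$, $\phi=\psi$, with the conversion to strain absorbed in $\phi$. Coupling to the gradient of a quasi-static magnetic field also has the form (7).

Shift both pivots by a horizontal vector $\boldsymbol\xi$ and define

$$
\Phi_{ab}(\boldsymbol\xi)=\langle\partial_a\phi(\mathbf x_A+\boldsymbol\xi)\,\partial_b\psi^*(\mathbf x_B+\boldsymbol\xi)\rangle,\qquad a,b\in\{x,y\}. \tag{8}
$$

The tidal term is *homogeneous* if $\Phi_{ab}$ is constant near $\boldsymbol\xi=0$.

Any superposition of waves $e^{i\mathbf k\cdot\mathbf x\pm kz}$ is homogeneous if different horizontal wave vectors $\mathbf k$ are uncorrelated. This covers the standard models of Rayleigh-wave and infrasound Newtonian noise [16], with arbitrary wave speeds and directional distributions.

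We use two classes of noise.

- $\mathcal N_\infty$ contains every $N$ whose $(2,2)$ part is a finite sum of homogeneous tidal terms. Its other parts are unrestricted.
- $\mathcal N_2$ contains those members of $\mathcal N_\infty$ whose other parts are the sum of a function of degree at most 1 in $R_A$ and a function of degree at most 1 in $R_B$.

The noise cancelled in [6] is independent of one orientation. It therefore belongs to $\mathcal N_2$ with no homogeneity assumption.

### D. The horizontal determinant

Define

$$
\mathsf J=\mathrm{diag}\big(-\tfrac13,\,1,\,1,\,0,\,0\big).
$$

Substitution of (5) gives, for trace-free tensors,

$$
E\cdot\mathsf J\cdot E'=2E_{xy}E'_{xy}-E_{xx}E'_{yy}-E_{yy}E'_{xx}. \tag{9}
$$

Thus $E\cdot\mathsf J\cdot E$ is $-2$ times the determinant of the horizontal block of $E$.

Consider first the noise. Let $\epsilon^{ab}$ be the antisymmetric symbol in the horizontal plane, and let subscripts on the potentials denote derivatives. Then

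$$
\partial_c\partial_d\Phi_{ab}=\langle\phi_{acd}\psi_b^*+\phi_{ac}\psi_{bd}^*+\phi_{ad}\psi_{bc}^*+\phi_a\psi_{bcd}^*\rangle .
$$

Contraction with $\epsilon^{ac}\epsilon^{bd}$ removes every term but the third, which becomes the right side of (9). Hence

$$
\langle\nabla\nabla\phi\cdot\mathsf J\cdot\nabla\nabla\psi^*\rangle
=\Big[\partial_y^2\Phi_{xx}-\partial_x\partial_y(\Phi_{xy}+\Phi_{yx})+\partial_x^2\Phi_{yy}\Big]_{\boldsymbol\xi=0}
=:\mathcal I[\Phi]. \tag{10}
$$

This vanishes for a homogeneous tidal term, at any separation. It also vanishes if $\Phi_{ab}$ varies linearly with position.

Now consider the signal. A unit polarization tensor has the form $e=(pp-qq)/\sqrt2$, with $(p,q,\hat{\mathbf n})$ orthonormal. Its horizontal determinant is $-(p_xq_y-p_yq_x)^2/2=-n_z^2/2$. Therefore $e\cdot\mathsf J\cdot e=n_z^2$ for every polarization. Summing over the two polarizations in (6),

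$$
\mathrm{tr}(\mathsf J\mathsf\Gamma)=5\int\frac{d^2\hat{\mathbf n}}{4\pi}\,n_z^2\,e^{i\alpha\hat{\mathbf n}\cdot\hat{\mathbf l}}
=\frac54\int_{-1}^1(1-\mu^2)e^{i\alpha\mu}d\mu=\frac53F,
\qquad F:=\frac{3j_1(\alpha)}{\alpha}. \tag{11}
$$

Here $j_1$ is a spherical Bessel function, and $F=1-\alpha^2/10+\dots$. We assume $F\ne0$.

The determinant therefore averages to zero for homogeneous tidal noise but not for gravitational waves. It remains to measure it with detectors that read one component at a time.

## III. Application: two detectors that can be reoriented

### A. Two schedules

Write $D=(X\otimes X-Y\otimes Y)/2$ and $\kappa(c)=2\,c:D=c_{XX}-c_{YY}$. By (2), $\kappa(d_I)=1$. We construct two schedules that satisfy

$$
\mathbb E\big[W\,c^{R_A}\otimes c'^{R_B}\big]=\lambda\,\kappa(c)\kappa(c')\,\mathsf J
\qquad\text{for all }c,c'\in V. \tag{12}
$$

In both, the draws for different segments are independent.

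**Schedule I.** Draw one of the four reference configurations in Table I. There $x'=(x+y)/\sqrt2$ and $y'=(y-x)/\sqrt2$.

*Table I. Laboratory directions of the body axes in the reference configurations.*

| Probability | $(X,Y)$ of $A$ | $(X,Y)$ of $B$ |
|---|---|---|
| 8/21 | $(x,y)$ | $(x,y)$ |
| 9/21 | $(x',y')$ | $(x',y')$ |
| 2/21 | $(x,z)$ | $(z,y)$ |
| 2/21 | $(z,y)$ | $(x,z)$ |

Let $\mathcal G$ be the eight body rotations that preserve the square with diagonals along $X$ and $Y$. Set $\chi(g)=1$ if $g$ preserves each of those two lines, and $\chi(g)=-1$ if it exchanges them. Draw $g_A,g_B$ independently and uniformly from $\mathcal G$. Replace each reference orientation $R_I$ by $R_Ig_I$, and use the weight $W=\chi(g_A)\chi(g_B)$.

The elements with $\chi=1$ are the identity and the half-turns about the three body axes. Their matrices sum to zero, and averaging $c^g$ over them removes the off-diagonal entries of $c$. The other four elements are their products with a quarter-turn about $Z$. It follows that

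$$
\sum_g\chi(g)=0,\qquad \sum_g\chi(g)\,g=0,\qquad \frac18\sum_g\chi(g)\,c^g=\kappa(c)D . \tag{13}
$$

The first two identities cancel anything of degree at most 1 in either orientation. The third replaces every quadrupolar coupling by a multiple of $D$.

For the axis pairs $(x,y)$, $(x',y')$, $(x,z)$ and $(z,y)$, the laboratory tensor $D^R$ is respectively

$$
\frac{e_+}{\sqrt2},\qquad \frac{e_\times}{\sqrt2},\qquad \frac{e_++\sqrt3\,e_0}{2\sqrt2},\qquad \frac{e_+-\sqrt3\,e_0}{2\sqrt2}.
$$

The average of $D^{R_A}\otimes D^{R_B}$ over Table I is then

$$
\frac{8}{42}\,e_+\!\otimes e_++\frac9{42}\,e_\times\!\otimes e_\times+\frac1{42}\big(e_+\!\otimes e_+-3\,e_0\otimes e_0\big)=\frac3{14}\,\mathsf J .
$$

Thus (12) holds with $\lambda=3/14$.

**Schedule II.** Draw $R_A,R_B$ independently and uniformly from $SO(3)$, and use

$$
W=\frac{30}{\sqrt{19}}\;D^{R_A}\cdot\mathsf J\cdot D^{R_B}. \tag{14}
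$$

This weight has degree $(2,2)$, so it is orthogonal to every other part of $N$. Schur orthogonality gives

$$
\int D^R\otimes c^R\,dR=\frac{D:c}{5}\,\mathbb 1_V=\frac{\kappa(c)}{10}\,\mathbb 1_V . \tag{15}
$$

Hence (12) holds with $\lambda=3/(10\sqrt{19})$. Since $\kappa(D)=1$ and $\mathrm{tr}\,\mathsf J^2=19/9$, it also follows that $\mathbb E[W^2]=1$.

### B. Bias and variance

For either schedule, (6), (11) and (12) give $\eta=2\lambda\,\mathrm{tr}(\mathsf J\mathsf\Gamma)=10\lambda F/3$. Explicitly,

$$
\boxed{\;\eta_{\rm I}=\frac57\,\frac{3j_1(\alpha)}{\alpha},\qquad
\eta_{\rm II}=\frac1{\sqrt{19}}\,\frac{3j_1(\alpha)}{\alpha}\;} \tag{16}
$$

By (10) and (12), a tidal term contributes $\lambda\,\kappa(c)\kappa(c')\,\mathrm{Re}\,\mathcal I[\Phi]$ to the mean of $W_jY_j$. We have seen that the remaining parts of $N_j$ contribute nothing. Each segment is treated separately, so no stationarity between segments is needed. This proves the main result.

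**Result 1.** *Averaged over the noise and the random schedule, $\hat S$ has mean exactly $S_h$ under Schedule I if every $N_j\in\mathcal N_2$, and under Schedule II if every $N_j\in\mathcal N_\infty$. The noise may be of any strength, non-Gaussian, and different in every segment. If the tidal terms are not homogeneous, the bias under either schedule is exactly*

$$
\frac{3}{10F}\;\frac1K\sum_{j=1}^K\;\sum_{\text{tidal terms of }N_j}\kappa(c)\kappa(c')\,\mathrm{Re}\,\mathcal I[\Phi]. \tag{17}
$$

Schedule II does not require the detectors to be small compared with the wavelength of the noise. Suppose a detector responds linearly to the potential in a source-free ball about its pivot. Expand $\phi(\mathbf x_I+R\mathbf y)$ in solid harmonics of $\mathbf y$. The term of order $\ell$ has degree $\ell$ in $R$, and the term of order 2 involves only $\nabla\nabla\phi(\mathbf x_I)$. Finite-size corrections therefore lie in degrees that Schedule II cancels.

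For the variance we adopt the usual Gaussian model. Given the orientations, the modes are independent circular complex Gaussian pairs with total auto-spectra $P_A,P_B$. Their coherence is bounded by $|C|\le\varepsilon\sqrt{P_AP_B}$.

One mode has $\mathrm{Var}(\mathrm{Re}\,s_As_B^*)=(P_AP_B+\mathrm{Re}\,C^2)/2$. The random choice of orientations adds at most $\mathbb E[W^2|C|^2]\le\varepsilon^2P_AP_B$ to the variance of $W_jY_j$. Consequently

$$
\mathrm{Var}\,\hat S\le\frac{P_AP_B}{2T\Delta f\,\eta^2}\,\big(1+\varepsilon^2+2m\varepsilon^2\big). \tag{18}
$$

For stationary noise, Schedule I can instead spend exactly the prescribed fraction of time in each setting. The term $2m\varepsilon^2$ is then absent.

For weak correlation the signal-to-noise ratio is

$$
\rho=|\eta|\,S_h\sqrt{\frac{2T\Delta f}{P_AP_B}} . \tag{19}
$$

The modulation of [6] gives the same expression with $\eta$ replaced by its overlap amplitude, which is 1 at $\alpha=0$.

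### C. Limits on any modulation

The next two statements are proved in the Appendix, for $L>0$ in the Gaussian model.

**Result 2.** *Consider any rule for choosing orientations, including one that adapts to earlier data. Consider any estimator of $S_h$, of any functional form, that is unbiased whenever $N$ is stationary and consists of homogeneous Newtonian noise plus a constant. For every $\varepsilon>0$, its worst-case variance over such noise is at least*

$$
\frac{P_AP_B}{2T\Delta f\,\eta_{\rm I}^2}. \tag{20}
$$

Comparison with (18) shows that Schedule I is optimal to within a factor $1+\varepsilon^2$ in variance for stationary noise. For arbitrary drift the factor is $1+\varepsilon^2+2m\varepsilon^2$. This holds for bars, interferometers and mixed pairs.

**Result 3.** *Noise alone can reproduce the cross-spectrum of the background, at every accessible pair of orientations, in each of the following cases.*

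*(a) One detector is fixed, and homogeneous Newtonian noise is allowed.*

*(b) One detector is an interferometer that stays horizontal, and homogeneous Newtonian noise is allowed.*

*(c) Both detectors turn only about the vertical, and homogeneous Newtonian noise plus a constant is allowed.*

*(d) Both detectors turn freely, and arbitrary inhomogeneous Newtonian noise is allowed.*

Case (a) includes the ALLEGRO/LLO experiment, so no reanalysis of that modulation can exclude a quadrupolar background. The other cases show that tilting is necessary, and that so is some restriction on the spatial statistics of the noise.

### D. Five-channel detectors

A resonant sphere [23] or full-tensor gradiometer [16] reads all of $V$ at once. Let its channels have tensors $c_p/\sqrt2$, where the $c_p$ are an orthonormal basis expressed in the laboratory frame. Suppose that the channels are weakly correlated and that each has auto-spectrum $P_I$. Form

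$$
\frac3{\sqrt{19}}\sum_{p,q}\big(c_{Ap}\cdot\mathsf J\cdot c_{Bq}\big)\,\mathrm{Re}\,s_{Ap}s_{Bq}^* . \tag{21}
$$

The squared weights sum to one, and (11) gives the efficiency

$$
\eta_5=\frac5{\sqrt{19}}\,\frac{3j_1(\alpha)}{\alpha}. \tag{22}
$$

By (10), homogeneous Newtonian noise cancels without moving either detector.

Uniformly random orientations leave the efficiency unchanged and cancel all of $\mathcal N_\infty$. Indeed, each weight then has degree $(2,2)$, and Schur orthogonality again makes the contribution of a tidal term proportional to $\mathcal I[\Phi]$. The Appendix shows that (22) is optimal in the limit of weak correlation.

## IV. Numerical Results

All values in this section are evaluations of closed-form expressions. Table II compares the efficiencies. We include $\alpha=0.8$, the value for ALLEGRO/LLO, only as a geometric benchmark. The entry 0.92 is half the difference between the extreme overlaps $0.953$ and $-0.893$ given in [6].

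*Table II. Noise cancelled, and efficiency $\eta$.*

| Method | Noise cancelled | $\alpha\to0$ | $\alpha=0.8$ |
|---|---|---|---|
| Finn–Lazzarini [6] | stationary, independent of one orientation | 1 | 0.92 |
| Schedule I | $\mathcal N_2$, arbitrary drift | 0.714 | 0.670 |
| Schedule II | $\mathcal N_\infty$, arbitrary drift | 0.229 | 0.215 |
| Five channels, random orientations | $\mathcal N_\infty$, arbitrary drift | 1.147 | 1.075 |

Schedule I needs just under twice the observing time of [6] to reach the same statistical error. Randomization costs little. With $\varepsilon=10^{-4}$, $\Delta f=1$ Hz and one-day segments, $2m\varepsilon^2\approx2\times10^{-3}$.

To compare biases, take $\alpha\ll1$ and Rayleigh-wave noise with $kL\ll1$.

*An isotropic wave field.* The modulation of [6] has bias

$$
\tfrac14\langle|\phi_{xx}-\phi_{yy}|^2\rangle=\tfrac18k^4\langle|\phi|^2\rangle ,
$$

however long the observation lasts. Both new schedules have zero bias.

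*A single source at distance $r$.* This field is not homogeneous. For a cylindrical wave $\phi\propto H_0^{(1)}(kr)e^{-kz}$, the horizontal Hessian has eigenvalues $\phi_{rr}$ and $\phi_r/r$. Therefore

$$
\mathcal I=-\frac1r\,\frac{d}{dr}\langle|\phi_r|^2\rangle\simeq\frac{\langle|\phi_r|^2\rangle}{r^2}\qquad(kr\gg1).
$$

With detector axes along and across the ray, the bias of [6] is $k^2\langle|\phi_r|^2\rangle/4$. The new bias is smaller by a factor $6/[5(kr)^2]$. This is $3\times10^{-5}$ for a 15 km wavelength and a source 500 km away.

*The curvature of the Earth.* This can be estimated to leading order from (17). A step $\xi$ along the tangent plane raises a detector by $\xi^2/2R_\oplus$, which multiplies $\Phi_{ab}$ by about $\exp(-k\xi^2/R_\oplus)$. For the isotropic field this gives $\mathcal I\simeq-2k^3\langle|\phi|^2\rangle/R_\oplus$. In magnitude, the residual bias is then $24/(5kR_\oplus)$ times that of [6]. The factor is $2\times10^{-3}$ for a 15 km wavelength and $4\times10^{-5}$ for 300 m.

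## V. Discussion

A quadrupolar signature does not by itself make terrestrial noise indistinguishable from a stochastic background. When the noise derives from a horizontally homogeneous potential, its components obey a quadratic relation that gravitational waves violate. Testing that relation with single-channel detectors costs exactly the factor $5/7$ at short baselines. Random ordering of the orientations removes the bias from drift.

The method suits compact low-frequency instruments and five-channel antennas. It cannot be run on horizontal kilometre-scale interferometers. It also removes only bias: Newtonian noise still contributes to $P_A$ and $P_B$, and hence to the statistical error. Witness subtraction remains useful for reducing that error.

Two physical assumptions would need checking in an experiment. The first is homogeneity. Topography, buildings, cavern walls and the air displaced by a vacuum enclosure can all violate it. They matter to the extent that their fields are correlated between the detectors, and (17) gives their effect. The second is that the quadrupolar couplings turn rigidly with the instrument. Sagging under gravity could produce a $(2,2)$ term that is not of the form (7). A five-channel detector can cancel Newtonian noise without being tilted.

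We have proved optimality for Schedule I and for the five-channel statistic. We do not claim that Schedule II is the most efficient single-channel schedule for the larger class $\mathcal N_\infty$.

## Appendix: The best possible sensitivity in the presence of tidal noise

### 1. The cross-spectra that Newtonian noise can produce

**Lemma.** *Let $L>0$. Let $\mathsf N$ be a real symmetric matrix on $V$ that does not mix even and odd tensors and satisfies $\mathrm{tr}(\mathsf J\mathsf N)=0$. Then some Gaussian, horizontally homogeneous, harmonic potential has*

$$
\langle\nabla\nabla\phi(\mathbf x_A)\otimes\nabla\nabla\phi(\mathbf x_B)^*\rangle=\mathsf N .
$$

*Proof.* Place the pivots at $z=0$ and let $\mathbf k=k(\cos\vartheta,\sin\vartheta)$. Consider the potentials

$$
\zeta\,e^{i\mathbf k\cdot\mathbf x}\cosh kz,\qquad \zeta\,e^{i\mathbf k\cdot\mathbf x}\sinh kz,
$$

with $\zeta$ a circular Gaussian amplitude. Both are homogeneous, and both can be produced by mass sheets above and below the detectors. At $z=0$ their Hessians are proportional, respectively, to

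$$
a(\vartheta)=\sqrt3\,e_0+\cos2\vartheta\;e_++\sin2\vartheta\;e_\times,\qquad
b(\vartheta)=\cos\vartheta\;e_1+\sin\vartheta\;e_2 .
$$

Their cross-spectral matrices are arbitrary positive multiples of $a\otimes a$ and $b\otimes b$, times the phase $e^{i\mathbf k\cdot(\mathbf x_A-\mathbf x_B)}$. If $\mathbf k$ is not perpendicular to the baseline, we can choose $k$ to make this phase $+1$ or $-1$. By adding independent waves we obtain every real linear combination of these matrices.

The entries of $a\otimes a$ span the five trigonometric polynomials of degree at most 2 in $2\vartheta$. Five directions that are distinct modulo $\pi$ therefore give five independent matrices. Each satisfies $a\cdot\mathsf J\cdot a=0$. They consequently span the five-dimensional space of symmetric even blocks with $\mathrm{tr}(\mathsf J\mathsf N)=0$. Similarly, three directions give matrices $b\otimes b$ that span all symmetric odd blocks. ∎

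### 2. Proof of Result 2

We construct noise that imitates as much of the signal as possible. Let

$$
\mathsf M=\mathrm{diag}(-1,1,1,0,0),\qquad \mathrm{tr}(\mathsf J\mathsf M)=\tfrac73 .
$$

By (11) and (16), the matrix $\mathsf\Gamma-\eta_{\rm I}\mathsf M$ satisfies the conditions of the Lemma. Put $\tau=(1-2t_A)(1-2t_B)$. Then

$$
N_*=2\,d_A^{R_A}\cdot(\mathsf\Gamma-\eta_{\rm I}\mathsf M)\cdot d_B^{R_B}-\frac{\eta_{\rm I}\tau}{3} \tag{A1}
$$

is homogeneous Newtonian noise plus a constant. A constant of either sign can be produced by a common scalar disturbance. What remains of the signal is

$$
\gamma-N_*=\eta_{\rm I}\Big[2\,d_A^{R_A}\cdot\mathsf M\cdot d_B^{R_B}+\frac\tau3\Big]. \tag{A2}
$$

We claim that the bracket lies in $[-1,1]$. For unit vectors $u,v$, let $\mu=u_z^2$ and $\mu'=v_z^2$, and let $\delta$ be their difference in azimuth. With $\mathsf M$ acting on trace-free parts, (5) gives

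$$
G(u,v):=2\,(uu)\cdot\mathsf M\cdot(vv)+\tfrac13=(1-\mu)(1-\mu')\cos2\delta+\mu+\mu'-3\mu\mu' .
$$

At fixed $\delta$ this is affine in each of $\mu,\mu'\in[0,1]$. Its values at the four corners are $\cos2\delta$, $1$, $1$ and $-1$. Hence $|G|\le1$.

Now expand both detector tensors using (2). The four coefficients are $(1-t_A)(1-t_B)$, $-(1-t_A)t_B$, $-t_A(1-t_B)$ and $t_At_B$. They sum to $\tau$, so the bracket in (A2) is the corresponding combination of four values of $G$. Their absolute values sum to one. Therefore

$$
|\gamma-N_*|\le|\eta_{\rm I}|\qquad\text{for all }R_A,R_B . \tag{A3}
$$

Consider the stationary Gaussian family

$$
S_h=\theta,\qquad N=(\theta_0-\theta)N_*,\qquad 0<\theta<\theta_0 . \tag{A4}
$$

The signal and the environment contribute $O(\theta_0)$ to the auto-spectra, uniformly in orientation. For small $\theta_0$ we can choose the self-noise so that the totals are $P_A,P_B$ for every $\theta$ and every orientation. The data then depend on $\theta$ only through the real coherence $r=C/\sqrt{P_AP_B}=O(\theta_0)$.

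The normalized covariance of one mode has eigenvalues $1\pm r$ and fixed eigenvectors. Its Fisher information is therefore

$$
\left[\frac1{(1+r)^2}+\frac1{(1-r)^2}\right](\partial_\theta r)^2
\le\frac{2\eta_{\rm I}^2}{P_AP_B}\,\big[1+O(\theta_0^2)\big], \tag{A5}
$$

where we used $\partial_\theta C=\gamma-N_*$ and (A3).

For an adaptive schedule, the likelihood factors into conditional likelihoods of successive segments. The rule for choosing orientations contains no $\theta$, and each conditional score has mean zero. The conditional informations therefore add, and the total is at most $T\Delta f$ times the right side of (A5). The Cramér–Rao inequality, followed by $\theta_0\to0$, gives (20). ∎

The bound also holds at $L=0$. In that case

$$
\mathsf\Gamma-\eta_{\rm I}\mathsf M=\mathrm{diag}\big(\tfrac{12}7,\tfrac27,\tfrac27,1,1\big)=\tfrac47\,\overline{a\otimes a}+2\,\overline{b\otimes b},
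$$

where the bar averages over $\vartheta$. The coefficients are positive, so azimuthally isotropic noise of any wavelength produces this matrix.

For five-channel detectors, apply the Lemma to $\mathsf\Gamma-\frac{15}{19}F\mathsf J$, whose trace against $\mathsf J$ is zero. In the family corresponding to (A4), let the unknown self-noise hold each detector's $5\times5$ covariance fixed. The derivative of the cross-spectral matrix then has squared Frobenius norm

$$
\Big(\frac{15}{19}F\Big)^2\,\frac{19}{9}=\eta_5^2
$$

in every orientation. As $\theta_0\to0$, the information per mode tends to $2\eta_5^2/(P_AP_B)$. This proves the optimality of (22).

### 3. Proof of Result 3

Let $y\in V$ be an even tensor with $y\cdot\mathsf J\cdot y\ne0$. The Lemma applies to

$$
\mathsf N=\mathsf\Gamma-\frac{5F}{3\,y\cdot\mathsf J\cdot y}\;y\otimes y .
$$

The difference between $\gamma$ and the Newtonian cross-spectrum $2\,d_A^{R_A}\cdot\mathsf N\cdot d_B^{R_B}$ is proportional to

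$$
(y:d_A^{R_A})\,(y:d_B^{R_B}). \tag{A6}
$$

In case (a), choose a unit tensor $y$ in the span of $e_+,e_\times$ that is orthogonal to the tensor of the fixed detector. Then $y\cdot\mathsf J\cdot y=1$, and (A6) vanishes.

In case (b), choose $y=e_0$. It is orthogonal to the tensor of every horizontal interferometer, so (A6) again vanishes.

In case (c), choose $y=e_0$ again. It is invariant under rotation about the vertical, so (A6) is a constant.

For case (d), we show that a harmonic polynomial can have any prescribed trace-free Hessians at the two pivots. Otherwise some $(c,c')\ne(0,0)$ would satisfy

$$
c:\nabla\nabla\phi(\mathbf x_A)+c':\nabla\nabla\phi(\mathbf x_B)=0
$$

for all harmonic polynomials $\phi$. Expanding $1/|\mathbf x-\mathbf y|$ for distant $\mathbf y$, the combined potential of two point quadrupoles at the pivots would vanish far away. By analyticity it would vanish everywhere off the pivots. Its singularities then force $c=c'=0$, a contradiction.

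We may thus choose the Hessian at $\mathbf x_A$ to be a Gaussian tensor $E$ with unit covariance, and the Hessian at $\mathbf x_B$ to be $2\mathsf\Gamma E$. The resulting cross-spectrum is $\gamma$ at all orientations.

In each case, scaling the noise power by $S_h$ reproduces the signal. For a weak signal, the unknown self-noise absorbs any difference in the auto-spectra. ∎
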